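\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}

\title{An elementary proof of affability \\
for two-dimensional substitution tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Matui's theorem that the translation relation of a
planar substitution tiling by polygons is orbit equivalent to its canonical AF
subrelation. The proof quotes no theorem on orbit equivalence and needs no
hypothesis on the edges of the tiles.
\end{abstract}

\section{Introduction}

A substitution tiling system in the plane determines a Cantor set
$\Omega_{punc}$ of tilings and two equivalence relations on it. The relation
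$R_{punc}$ allows the origin to move from any tile to any other. The smaller
relation $R_{AF}$ allows it to move only within a supertile, and is the tail
relation of a Bratteli diagram. Matui \cite[Theorem 5.7]{M1} proved that the
two are orbit equivalent when the tiles are polygons whose edges satisfy three
conditions, called (P1), (P2) and (P3). In the language of Giordano, Putnam and
Skau \cite{GPS2}, $R_{punc}$ is therefore affable.

Giordano, Matui, Putnam and Skau later proved affability for minimal
$\Z^2$-actions \cite{GMPS1}, and then for minimal $\Z^d$-actions and tilings of
$\R^d$ \cite{GMPS3}. Another proof for planar tilings is in \cite{AGL}. All
these arguments rest on an absorption theorem (\cite{GPS2}, \cite{GMPS2} or
\cite{M2}; see also \cite{Me}). Such a theorem lets one enlarge a minimal AF
relation along a closed set which is thin and \'etale. The natural boundary set
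of a tiling space need not be \'etale, and much of the work goes into getting
around this. In \cite{M1} one cuts $R_{AF}$ at the corners of supertiles,
matches tiles across edges, applies absorption twice, and returns to $R_{AF}$
by unique ergodicity and the classification theorem of \cite{GPS1}.

Our point is that the \'etale conditions can be dropped, and that absorption
then has a short proof. Proposition \ref{absorb} says that a tail relation can
be enlarged along any closed set with few initial segments, provided that the
new relation on that set embeds continuously in eventual equality of binary
sequences. This applies to $R_{AF}$ itself and to its whole boundary. We need
no invariant measures, no classification theorem and none of (P1)--(P3). The
only results we quote are the basic facts on tiling spaces recalled in
Section 2.

The plan of the proof of Proposition \ref{absorb} is that of
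\cite[Theorem 3.2]{M2}, which goes back to \cite{GPS2} and \cite{GMPS2}: make
infinitely many copies of the closed set, split the relation along them, and
shift the copies. The new step is Lemma \ref{split}, which splits along a set
that need not be \'etale. The embedding condition comes from descriptive set
theory, where it is known for free actions of abelian and locally nilpotent
groups (\cite{GJ}, \cite{SS}). Those theorems are not used here.

\section{Preliminaries}

Equivalence relations $R$ on $X$ and $R'$ on $X'$ are orbit equivalent if
$h\times h(R)=R'$ for some homeomorphism $h:X\to X'$. We write $R|Y$ for
$R\cap(Y\times Y)$, and $R\vee Q$ for the equivalence relation generated by $R$
and $Q$. No topology on the relations will be needed.

Let $E_0$ be the relation of eventual equality on $\{0,1\}^\N$. An
\emph{embedding} of an equivalence relation $Q$ on a compact space $Z$ is a
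continuous injection $f:Z\to\{0,1\}^\N$ such that
\[ (x,y)\in Q\iff(f(x),f(y))\in E_0. \]
If one exists, we call $Q$ \emph{embeddable}. Any countable product of finite
sets may be used in place of $\{0,1\}^\N$, since the elements of each factor
can be written as binary words of a common length.

A Bratteli diagram consists of non-empty finite vertex sets
$\V_0,\V_1,\dots$, where $\V_0$ is a single root, and finite sets $\E_n$ of
edges from $\V_{n-1}$ to $\V_n$. Its path space $X\subset\prod_n\E_n$ is the
compact space of infinite paths from the root. Its tail relation is eventual
equality on $X$; this is an AF relation. For $x\in X$ and $Y\subset X$ put
\[ x_{(m,n]}=x_{m+1}x_{m+2}\cdots x_n,\qquad
Y_n=\{y_{(0,n]}:y\in Y\}. \]
For $m<n$, let $d(m,n)$ be the minimum, over $v\in\V_m$ and $w\in\V_n$, of the
number of paths from $v$ to $w$. We call the diagram \emph{full} if
$d(n-1,n)\geq1$ for all $n\in\N$. We call a closed set $Y\subset X$
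\emph{small} if
\[ \lim_{n\to\infty}\frac{d(m,n)}{\lvert Y_n\rvert+1}=\infty
\quad\text{for every }m\geq0. \]
This counting condition takes the place of thinness.
\bigskip

For tilings we use the setting of \cite{M1}. Let $\V$ be a finite set of
polygons in $\R^2$, possibly labelled, each with the origin in its interior.
For $p\in\V$, the translate $p+v$ is a tile with puncture $v$. A substitution
$\omega$ with inflation constant $\lambda>1$ divides each $\lambda p$ into a
finite set $\omega(p)$ of tiles, and $\omega(p+v)=\omega(p)+\lambda v$. The
space $\Omega$ consists of the tilings all of whose finite patches occur, up to
translation, in some $\omega^n(p)$. Two tilings are close if they agree on a
large ball about the origin after a small translation. We always assume the
following.
\begin{itemize}
\item Primitivity: for some $N$, each $\omega^N(q)$ contains a translate of
each $p\in\V$.
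\item Aperiodicity: no tiling in $\Omega$ has a non-zero period.
\item The finite pattern condition: for each $r$, the tilings in $\Omega$
contain only finitely many patches of diameter less than $r$, up to
translation.
\end{itemize}
Then $\Omega$ is compact and $\omega:\Omega\to\Omega$ is a homeomorphism
(\cite{AP}, \cite{So}).

The \emph{$n$-supertiles} of $T\in\Omega$ are the labelled polygons
$\lambda^nt$ with $t\in\omega^{-n}(T)$. Each lies in exactly one
$(n+1)$-supertile. The union of all supertiles containing a given tile is
called a \emph{region} of $T$. Thus two tiles lie in the same region if and
only if some supertile contains both.

Let $\Omega_{punc}$ be the set of tilings in $\Omega$ with a puncture at the
origin. For $T\in\Omega_{punc}$, let $t(T)$ be the tile with that puncture. The
relation $R_{punc}$ consists of the pairs $(T,T-v)$, where $T\in\Omega_{punc}$
and $v$ is the puncture of a tile of $T$. Such a pair belongs to $R_{AF}$ when
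this tile and $t(T)$ lie in the same region.

Consider the Bratteli diagram with $\V_n=\V$ for $n\geq1$, in which $\E_n$ has
one edge ending at $q$ for each tile $p+v\in\omega(q)$. This edge starts at
$p$, or at the root if $n=1$. Define $\pi:\Omega_{punc}\to X$ by letting
$\pi(T)_n$ record how the $(n-1)$-supertile containing $t(T)$ sits in the
$n$-supertile containing it. As in \cite{M1}, we may assume that $\omega$
forces its border: this is achieved by labelling each tile with the patch of
its neighbours, which changes neither relation. It is standard that $\pi$ is
then a homeomorphism carrying $R_{AF}$ onto the tail relation (\cite{KP},
\cite{P}). We identify $\Omega_{punc}$ with $X$ by means of $\pi$.

\section{Boundaries of regions}

Define
\[ Y=\{T\in\Omega_{punc}:t(T)\text{ meets at least two regions of }T\}. \]
The smallness in the next lemma is a counting form of the fact that the
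boundary has measure zero \cite[Theorem 2.1]{P}.

\begin{lem}\label{small}
The set $Y$ is closed and small, and $R_{punc}=R_{AF}\vee(R_{punc}|Y)$.
\end{lem}
\begin{proof}
A tile has finitely many neighbours. Hence $T\in Y$ if and only if, for every
$n$, the tile $t(T)$ meets the boundary of the $n$-supertile containing it. The
$n$-th condition depends only on $\pi(T)_{(0,n]}$, so $Y$ is closed.

The tiles of $\omega^n(q)$ which meet the boundary of $\lambda^nq$ lie within a
bounded distance of a polygonal curve of length $O(\lambda^n)$. Comparing
areas, we get $\lvert Y_n\rvert=O(\lambda^n)$. Again by area, there is $c>0$
such that every $\omega^k(q)$ has at least $c\lambda^{2k}$ tiles. Primitivity
then gives $d(m,n)\geq c\lambda^{2(n-m-N)}$ for $n\geq m+N$. Thus $Y$ is small.

Any two tiles of a tiling are joined by a finite chain of tiles in which
consecutive ones meet. Two consecutive tiles either lie in the same region or
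both give points of $Y$. This proves the last assertion.
\end{proof}

The next lemma corresponds to \cite[Lemma 3.3]{M1}.

\begin{lem}\label{regions}
Every tiling in $\Omega$ has finitely many regions. Up to translation, only
finitely many tilings in $\Omega$ have more than two.
\end{lem}
\begin{proof}
If finitely many tiles $t_i$ have no common point, then the function
$\max_i\operatorname{dist}(\cdot,t_i)$ has a positive minimum. So the finite
pattern condition gives $\varepsilon>0$ such that, in any tiling of $\Omega$,
the tiles meeting a ball of radius $\varepsilon$ have a common point. It also
gives a bound $D$ on the number of tiles containing a point.

Take $k$ distinct regions of $T$ and a tile $t_i$ in each. For large $n$, all
the sets $\lambda^{-n}t_i$ lie in one ball of radius $\varepsilon$. The $k$
distinct tiles of $\omega^{-n}(T)$ which contain them therefore have a common
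point. Hence $k\leq D$, and the $k$ regions have a common point.

It remains to show that the set $L$ of tilings in which the origin lies in at
least three regions is finite. For $T\in L$, let $B_n(T)$ be the set of tiles
of $\omega^{-n}(T)$ containing the origin. There are at least three of them, so
the origin is a vertex of one. By the finite pattern condition, $B_n(T)$
belongs to a finite list of patches independent of $T$ and $n$. All these
patches cover a fixed ball $U$ about the origin, and so $B_n(T)$ determines $T$
on $\lambda^nU$. Thus distinct $T,T'\in L$ satisfy $B_n(T)\neq B_n(T')$ for all
large $n$. It follows that $L$ has no more elements than the list.
\end{proof}

We now code a tiling by all the supertiles which touch $t(T)$. For a related
description of $R_{punc}$ by the faces of supertiles, see \cite{JS}.

\begin{lem}\label{code}
The relation $R_{punc}|Y$ is generated by an embeddable equivalence relation on
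$Y$ and finitely many pairs.
\end{lem}
\begin{proof}
For $T\in Y$ and $n\geq0$, let $A_n(T)$ be the set of $n$-supertiles of $T$
which meet $t(T)$. The map $A_n$ is locally constant. Indeed, let $T'\in Y$ be
close to $T$. By continuity of $\omega^{-n}$, its $n$-supertiles near the
origin are those of $T$ moved by a small vector. This vector is zero because
both tilings have a puncture at the origin.

Put $f_0(T)=A_0(T)$. For $n\geq1$, let $f_n(T)$ be the class of the pair
$(A_{n-1}(T),A_n(T))$ under simultaneous translation. Then $f=(f_n)_n$ is a
continuous map from $Y$ to a product of finite sets. Let $P$ be the set of
$(T,T')$ such that $f_n(T)=f_n(T')$ for all large $n$.

Suppose that $f_n(T)=f_n(T')$ for all $n>m$. No $A_n(T)$ is invariant under a
non-zero translation, so there is a single vector $v$ with
$A_n(T')=A_n(T)-v$ for all $n\geq m$. Then $T'+v$ and $T$ have the same
supertile at the origin on every level. Since $\pi$ is injective, $T'+v=T$.
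This proves $P\subset R_{punc}$. If $f(T)=f(T')$, we can take $m=0$, and $f_0$
shows that $v=0$. Hence $f$ is injective and $P$ is embeddable.

Now let $T,T-v\in Y$, and suppose that the tiles $t,t'$ of $T$ with punctures
$0,v$ meet the same regions. Only finitely many tiles meet $t\cup t'$. For
large $n$, any two of them in the same region lie in the same $n$-supertile, so
$t$ and $t'$ meet the same $n$-supertiles. This means $A_n(T-v)=A_n(T)-v$, and
therefore $(T,T-v)\in P$.

Consequently, if $T\in Y$ has exactly two regions, its class in $R_{punc}|Y$ is
a single $P$-class. By Lemma \ref{regions} there are finitely many other
classes, and each is a union of finitely many $P$-classes.
\end{proof}

\section{Splitting a tail relation}

In this section $X$ is the path space of an arbitrary Bratteli diagram and $R$
is its tail relation.

For \'etale sets, a splitting theorem is proved in \cite[Theorem 2.1]{M2}. We
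borrow from it the use of labels, and the idea of resetting them on edges which
the set does not use. The rule of the longest final segment, which resembles
that of string-matching automata \cite{AC}, is what lets us treat sets that are
not \'etale.

\begin{lem}\label{split}
Let $K\subset X$ be a non-empty closed set with $d(n-1,n)\geq2\lvert K_n\rvert$
for all $n\in\N$. Then there is an equivalence relation $R'\subset R$ on $X$
with the following properties.
\begin{enumerate}
\item $R'$ is orbit equivalent to the tail relation of a full diagram.
\item Distinct points of $K$ are not $R'$-equivalent.
\item $R=R'\vee(R|K)$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a path from level $m$ to level $n$ \emph{legal} if it equals $z_{(m,n]}$
for some $z\in K$. Segments of legal paths are legal. Enlarge $K_n$ to a set
$W_n$ by adding one path from the root to each vertex of $\V_n$ at which no
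element of $K_n$ ends. To each path $u$ from the root to level $n\geq1$ we
assign a path $\rho(u)\in W_n$ with the same final vertex, as follows.
\begin{itemize}
\item If the last edge of $u$ is legal, let $\gamma$ be the longest legal final
segment of $u$. Let $\rho(u)$ be an element of $K_n$ which ends with $\gamma$,
chosen to depend only on $\gamma$.
\item If the last edge of $u$ is illegal, let $\rho(u)$ depend only on that
edge. At most $\lvert K_n\rvert$ edges of $\E_n$ are legal, so any
$v\in\V_{n-1}$ and $w\in\V_n$ are joined by at least $\lvert K_n\rvert$ illegal
edges. We make the choice so that, for all $v$ and $w$, these edges yield every
element of $W_n$ which ends at $w$.
\end{itemize}
For $x\in X$, let $\mu_0(x)$ be the empty path and put
$\mu_n(x)=\rho(\mu_{n-1}(x)x_n)$. Define
\[ R'=\{(x,y)\in R:\mu_n(x)=\mu_n(y)\text{ for all large }n\}. \]
Note that $(x,y)\in R'$ as soon as there is one $n$ such that
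$\mu_n(x)=\mu_n(y)$ and $x,y$ agree beyond level $n$. Since $\rho$ preserves
every legal final segment, induction on $n>m$ gives
\begin{equation}\label{keep}
x_{(m,n]}\text{ is legal}\ \Longrightarrow\
\mu_n(x)\text{ lies in }K_n\text{ and ends with }x_{(m,n]}.
\end{equation}

(1) Form a diagram with vertex sets $W_n$. For $u\in W_{n-1}$ and each
$e\in\E_n$ which starts where $u$ ends, it has an edge $(u,e)$ from $u$ to
$\rho(ue)$. The illegal edges make it full. The map
$x\mapsto(\mu_{n-1}(x),x_n)_n$ is a homeomorphism onto its path space, and
carries $R'$ onto its tail relation.

(2) By \eqref{keep}, $\mu_n(z)=z_{(0,n]}$ for all $z\in K$ and all $n$.

(3) Let $x$ and $y$ agree beyond level $m$. Suppose first that $x_{(m,n]}$ is
illegal for some $n>m$, and take the least such $n$. Both $\mu_{n-1}(x)x_n$ and
$\mu_{n-1}(y)y_n$ end with this illegal path; this is trivial if $n=m+1$, and
follows from \eqref{keep} otherwise. So they have the same last edge and the
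same legal final segments. Hence $\mu_n(x)=\mu_n(y)$ and $(x,y)\in R'$.

Suppose instead that every $x_{(m,n]}$ is legal. Let $F$ be the finite set of
points which agree with $x$ beyond level $m$. As $K$ is closed, there is $n>m$
such that $z_{(0,n]}\notin K_n$ for all $z\in F\setminus K$. By \eqref{keep},
the point $z=\mu_n(x)x_{n+1}x_{n+2}\cdots$ lies in $F$ and has
$z_{(0,n]}\in K_n$. Thus $z\in K$ and $\mu_n(z)=z_{(0,n]}=\mu_n(x)$, which gives
$(x,z)\in R'$. Likewise $y$ is $R'$-equivalent to a point of $F\cap K$.
Therefore $(x,y)\in R'\vee(R|K)$.
\end{proof}

The next lemma is known: see \cite[Lemma 4.15]{GPS2} and
\cite[Theorem 3.11]{MR}. In the case we need, a back-and-forth argument in the
manner of Krieger \cite{Kr} proves it quickly.

\begin{lem}\label{extend}
Suppose that the diagram is full, and let $K\subset X$ be a closed set whose
distinct points are not $R$-equivalent. Then every homeomorphism $\tau:K\to K$
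extends to a homeomorphism $h:X\to X$ with $h\times h(R)=R$.
\end{lem}
\begin{proof}
Take a permutation of the paths from level $l$ to level $n$ which preserves
initial and final vertices. Applying it to $x_{(l,n]}$, and keeping the other
edges of $x$, gives a homeomorphism of $X$. We call this an
\emph{$(l,n)$-move}.

We claim the following. Let $\varphi,\psi:K\to X$ be continuous maps which
agree up to level $l$, and suppose that $\varphi$ sends distinct points to
inequivalent points. Then for every $m>l$ there are $n>m$ and an $(l,n)$-move
$g$ such that $g\varphi$ and $\psi$ agree up to level $m$.

Indeed, the edges of $\varphi(x)$ beyond level $m+1$ determine $x$. By
compactness there is $n>m+1$ such that $\gamma=\varphi(x)_{(m+1,n]}$ already
determines $\varphi(x)_{(l,m+1]}$ and $\psi(x)_{(l,m]}$. For each $\gamma$ that
occurs, use fullness to choose an edge $e$ from the end of $\psi(x)_{(l,m]}$ to
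the start of $\gamma$, and exchange the two paths
\[ \varphi(x)_{(l,m+1]}\,\gamma\quad\text{and}\quad
\psi(x)_{(l,m]}\,e\,\gamma. \]
They have the same initial and final vertices. Exchanges for different $\gamma$
involve different paths, so together they define the required move.

Now let $\varphi_0$ be the inclusion of $K$, and put $\varphi_1=\tau$, $n_0=0$
and $n_1=1$. Suppose that $\varphi_k$ and $\varphi_{k+1}$ agree up to level
$n_k$. The claim gives $n_{k+2}>n_{k+1}$ and an $(n_k,n_{k+2})$-move $g_k$ such
that $\varphi_{k+2}=g_k\varphi_k$ agrees with $\varphi_{k+1}$ up to level
$n_{k+1}$. Moves keep each point in its $R$-class, so every $\varphi_k$ sends
distinct points to inequivalent points, and the induction continues.

The moves $g_0,g_2,g_4,\dots$ act on disjoint blocks of coordinates. Performing
them all at once gives a homeomorphism $a$ of $X$ with $a\times a(R)=R$. In the
same way $g_1,g_3,g_5,\dots$ give a homeomorphism $b$ with $b\times b(R)=R$. On
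$K$ we have
\[ a=\lim_k\varphi_{2k}=\lim_k\varphi_{2k+1}=b\tau. \]
Put $h=b^{-1}a$.
\end{proof}

\section{Absorption and affability}

\begin{prop}\label{absorb}
Let $X$ be the path space of a Bratteli diagram, $R$ its tail relation and
$Y\subset X$ a small closed set. Let $Q$ be an embeddable equivalence relation
on $Y$ which contains $R|Y$. Then $R\vee Q$ is orbit equivalent to $R$.
\end{prop}
\begin{proof}
Keeping only a subsequence of the levels, with the paths between them as edges,
changes neither $X$ nor $R$. Since $Y$ is small, we may therefore assume that
\[ d(n-1,n)\geq2(\lvert Y_n\rvert+3^n)\quad\text{for all }n\in\N. \]
Choose vertices $v_n\in\V_n$ and, for each $n$, three edges from $v_{n-1}$ to
$v_n$ which no point of $Y$ uses. Naming them $0$, $1$ and $*$, we regard
$\{0,1,*\}^\N$ as a subset of $X$. None of its points is $R$-equivalent to a
point of $Y$.

For $i\geq1$ and $s\in\{0,1\}^\N$ put
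$c_i(s)=*^is_1*^is_2*^is_3\cdots$, where $*^i$ is a run of $i$ stars. Let $f$
be an embedding of $Q$. Let $f'$ be an embedding of $R|Y$, which exists because
$Y\subset\prod_n\E_n$. Define continuous injections $j_k:Y\to X$ for $k\in\Z$
by
\[ j_0(y)=y,\qquad j_k=c_{2k}\circ f,\qquad j_{-k}=c_{2k-1}\circ f'
\qquad(k\geq1). \]
The sets $j_k(Y)$ converge to the point $z=(*,*,\dots)$ as
$\lvert k\rvert\to\infty$. No $R$-class meets two of them, and the class of $z$
meets none. Hence
\[ K=\{z\}\cup\bigcup_{k\in\Z}j_k(Y) \]
is closed, and $\tau(z)=z$, $\tau(j_k(y))=j_{k+1}(y)$ defines a homeomorphism
$\tau$ of $K$.

On $j_k(Y)$, the relation $R|K$ is the copy of $R|Y$ for $k\leq0$ and the copy
of $Q$ for $k\geq1$. The relation $S=(R|K)\cup Q$ is the copy of $R|Y$ for
$k\leq-1$ and the copy of $Q$ for $k\geq0$. Thus $\tau\times\tau(S)=R|K$.

As $\lvert K_n\rvert\leq\lvert Y_n\rvert+3^n$, Lemma \ref{split} applies to $K$
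and gives a relation $R'$. By its properties (1) and (2) and
Lemma \ref{extend}, $\tau$ extends to a homeomorphism $h$ of $X$ with
$h\times h(R')=R'$. By property (3),
\[ h\times h(R\vee Q)=h\times h(R'\vee S)=R'\vee(R|K)=R. \qedhere \]
\end{proof}

The same proposition takes care of the finitely many pairs in
Lemma \ref{code}.

\begin{lem}\label{pairs}
Let $Q$ be an equivalence relation on a compact space $Z$, generated by an
embeddable equivalence relation $P$ on $Z$ and finitely many pairs. Then $Q$ is
embeddable.
\end{lem}
\begin{proof}
We may assume that $Z\subset\{0,1\}^\N$ and $P=E_0|Z$. Here $E_0$ is the tail
relation of the diagram with one vertex and two edges on each level. Let
$C\subset Z$ be the finite set of points which occur in the given pairs. It is
small, and $Q|C$ is embeddable by means of $x\mapsto(x,[x],[x],\dots)$, where
$[x]$ is the class of $x$. Proposition \ref{absorb} gives a homeomorphism $h$
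of $\{0,1\}^\N$ carrying $E_0\vee(Q|C)$ onto $E_0$. Since $C\subset Z$, the
restriction of $E_0\vee(Q|C)$ to $Z$ is $P\vee(Q|C)=Q$. So $h|Z$ is an
embedding of $Q$.
\end{proof}

We arrive at Matui's theorem, without the conditions (P1)--(P3).

\begin{thm}
For every primitive, aperiodic substitution tiling system in $\R^2$ with
polygonal prototiles and the finite pattern condition, the relations $R_{punc}$
and $R_{AF}$ on $\Omega_{punc}$ are orbit equivalent. Hence $R_{punc}$ is
affable.
\end{thm}
\begin{proof}
Let $Y$ be the set defined in Section 3, and put $Q=R_{punc}|Y$. This relation
contains $R_{AF}|Y$, and it is embeddable by Lemmas \ref{code} and \ref{pairs}.
By Lemma \ref{small}, $Y$ is closed and small, and $R_{punc}=R_{AF}\vee Q$.
Apply Proposition \ref{absorb}.
\end{proof}

\end{document}
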